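\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\F}{\mathsf F}
\newcommand{\Rm}{\mathsf R}
\newcommand{\Lm}{\mathsf L}
\newcommand{\B}{\mathtt B}
\newcommand{\bb}{\mathtt b}
\newcommand{\cc}{\mathtt c}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
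\newcommand{\N}{\mathbb N}
\newcommand{\ii}{{\boldsymbol i}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\al}{\alpha}
\newcommand{\pair}[1]{(\!(#1)\!)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}

\title[A converse to the PBW theorem for bosonic extensions]{A converse to the PBW theorem for bosonic extensions of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove a converse to the PBW theorem of Oh and Park for the bosonic extension $\hA$ of a quantum group of \emph{any} symmetrizable type. Let $\bb$ be a positive braid, and suppose that the ordered monomials in $x_1,\dots,x_n$ form a basis of the subalgebra $\hA(\bb)$. We show that three conditions are equivalent: the monomials are orthogonal with multiplicative norms; the $x_k$ satisfy the Levendorskii--Soibelman formula; the $x_k$ are, up to scalars, the PBW root vectors of an expression of $\bb$. We also show that the algebras $\hA(\bb)$ are exactly the orthogonal right tensor factors of $\hA_{\ge0}$ of finite Gelfand--Kirillov dimension. It follows that the orthogonal tensor factorizations of $\hA(\bb)$ into subalgebras correspond bijectively to the factorizations of $\bb$ in the braid monoid.
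\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with index set $I$. The \emph{bosonic extension} $\hA$ of $\mathcal U_q(\g)$ is generated by elements $f_{i,m}$ ($i\in I$, $m\in\Z$). For fixed $m$ they generate a copy of $\mathcal U_q^-(\g)$, and consecutive copies are joined by $q$-boson relations. In simply-laced finite type, Hernandez and Leclerc \cite{HL} found this algebra as a quantum Grothendieck ring. It carries an action of the braid group by automorphisms $\T_i$ (see \cite{KKOP21,JLO} for finite types and \cite{KKOPb} in general).

For $\g$ of finite type, Oh and Park \cite{OP} introduced a bilinear form $\pair{\ ,\ }$ on $\hA$ and a subalgebra $\hA(\bb)$ for each element $\bb$ of the positive braid monoid $\B^+$. Every expression $\ii=(i_1,\dots,i_l)$ of $\bb$ gives \emph{PBW root vectors}
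$$
\F^\ii_k=\T_{i_1}\cdots\T_{i_{k-1}}(f_{i_k,0})\qquad(1\le k\le l).
$$
Their main theorem \cite[Theorem 7.11]{OP} states that the ordered monomials in the $\F_k^\ii$ form an orthogonal basis of $\hA(\bb)$, that the norms are given by a product formula, and that the $\F^\ii_k$ satisfy a Levendorskii--Soibelman formula (\cite{LS}; LS-formula for short). Kashiwara, Kim, Oh and Park extended the theory to all symmetrizable types \cite{KKOPg,KKOPb} and proved that the braid action is faithful in finite type \cite{KKOPf}. Bi \cite{Bi} has recently given $\hA(\bb)$ a quantum cluster structure in all symmetrizable types.

These works start from a braid and construct a subalgebra or a basis. Here we go in the other direction and turn the PBW theorem into a classification, both of the bases and of the subalgebras.

We now describe the results. Let $\g$ be of any symmetrizable type and let $\bb\in\B^+$. Suppose that $x_1,\dots,x_n\in\hA(\bb)$ and that the monomials $x(\ba)=x_n^{a_n}\cdots x_1^{a_1}$ form a basis of $\hA(\bb)$. Our main theorem (Theorem \ref{Thm: main}) says that the following are equivalent.
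\begin{enumerate}[(a)]
\item Up to scalars, $x_1,\dots,x_n$ are the PBW root vectors of an expression of $\bb$.
\item $\pair{x(\ba),x(\bc)}=\prod_k\delta_{a_k,c_k}\pair{x_k^{a_k},x_k^{a_k}}$ for all $\ba,\bc$.
\item The $x_k$ are weight vectors and satisfy the LS-formula.
\end{enumerate}
That (a) implies (b) and (c) is the theorem of \cite{OP,KKOPb}. The two converses are the new part. In (b), the $x_k$ need not be weight vectors and the norms of their powers are not prescribed. In particular, orthogonality with multiplicative norms and the LS-formula imply each other.

The implication (b)$\Rightarrow$(a) is a special case of a classification of subalgebras. Let $\hA_{\ge0}$ be generated by the $f_{i,m}$ with $m\ge0$. We call a subalgebra $N\subset\hA_{\ge0}$ a \emph{right factor} if multiplication $P\otimes N\to\hA_{\ge0}$ is a bijective isometry for some subspace $P$ containing $1$. Theorem \ref{Thm: factors} gives a bijection
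$$
\B^+\longrightarrow\{\text{right factors of finite Gelfand--Kirillov dimension}\},\qquad \bb\mapsto\hA(\bb),
$$
which takes the prefix order to inclusion. In finite type we can drop the finiteness assumption: every right factor is generated by the root vectors of a finite or infinite sequence. As a consequence, all orthogonal tensor factorizations of $\hA(\bb)$ into subalgebras come from factorizations of $\bb$ (Corollary \ref{Cor: factorization}).

The closest earlier result known to us is the theorem of Heckenberger and Schneider \cite{HS}, conjectured by Kharchenko. It parametrizes by the Weyl group the right coideal subalgebras of a finite type quantum Borel algebra that contain the Cartan part. For $\mathcal U_q^-(\g)$ of finite type, it accounts for the right factors that are spanned by weight vectors. In that setting, the root-theoretic counterpart of (c)$\Rightarrow$(a) is Papi's description of convex orders \cite{Pa}. We borrow from \cite{HS} the strategy of finding a Chevalley generator and removing it by a reflection. The difficulty here is to find the generator. The algebra $\hA_{\ge0}$ has no augmentation, its weight spaces are infinite-dimensional, and our subalgebras are not assumed to be graded.

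For right factors, we specialize at $q=1$ using the lattice of vectors of finite norm. The limit of $\hA_{\ge0}$ is a Fock space with a Weyl algebra product, and its right factors are generated by linear elements. This forces a quadratic constraint on $N$, from which positivity extracts a generator $f_{j,0}$. For the LS-formula, we classify certain locally nilpotent skew derivations of $\hA(\bb)$. Neither argument uses the global basis of $\hA$.

The product formula in (b) cannot be omitted, because $q$-commuting root vectors can be reordered (Example \ref{Ex}). We do not know whether every orthogonal basis of ordered monomials arises by such a reordering.

The paper is arranged as follows. Section \ref{Sec: prelim} recalls bosonic extensions and their PBW bases. Section \ref{Sec: adjoint} studies the adjoints of right multiplications. Section \ref{Sec: limit} treats the specialization at $q=1$, and Section \ref{Sec: factors} classifies right factors. Section \ref{Sec: derivations} deals with skew derivations. Section \ref{Sec: main} proves the main theorem.

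\subsection*{Convention}
\begin{enumerate}[(1)]
\item Subalgebras contain $1$, and \emph{graded} means spanned by weight vectors. For weight vectors $x,y$ and a weight $\beta$, we put $(x|y)=(\wt x,\wt y)$ and $(\beta|y)=(\beta,\wt y)$. Formulas containing these symbols are stated for weight vectors and extended linearly.
\item We write $\N=\Z_{\ge0}$. For $x=(x_1,\dots,x_n)$ and $\ba\in\N^n$, we put $x(\ba)=x_n^{a_n}\cdots x_1^{a_1}$.
\item For subspaces of an algebra with a bilinear form, $Y=X_n\boxtimes\cdots\boxtimes X_1$ means that multiplication $X_n\otimes\cdots\otimes X_1\to Y$ is a bijective isometry. The tensor product carries the product form.
\end{enumerate}

\section{Preliminaries}\label{Sec: prelim}

Let $(c_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with $I$ finite. The root lattice carries the form $(\al_i,\al_j)=d_ic_{i,j}$, where $d_i\in\Z_{>0}$. We put $\kk=\mathbb Q(q^{1/2})$ and $q_i=q^{d_i}$.

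\subsection{Bosonic extensions}
Put $\wt f_{i,m}=(-1)^{m+1}\al_i$ and $[x,y]_q=xy-q^{-(x|y)}yx$. The \emph{bosonic extension} $\hA$ is the $\kk$-algebra generated by the $f_{i,m}$, subject to the quantum Serre relations for each fixed $m$ and to
$$
[f_{i,m},f_{j,p}]_q=\delta_{i,j}\delta_{p,m+1}(1-q_i^2)\qquad(m<p).
$$
It has the automorphism $\D\colon f_{i,m}\mapsto f_{i,m+1}$. The subalgebras $\hA_{\ge m}$ and $\hA_{<m}$ are generated by the $f_{i,p}$ with $p\ge m$ and $p<m$ respectively. We abbreviate
$$
\A=\hA_{\ge0},\qquad f_i=f_{i,0},
$$
and let $U$ be the subalgebra generated by the $f_i$. By \cite{KKOPg}, we have $U\simeq\mathcal U_q^-(\g)$, and multiplication gives the \emph{serial decomposition}
\begin{equation}\label{Eq: serial}
\hA\simeq\cdots\otimes\D U\otimes U\otimes\D^{-1}U\otimes\cdots,
\end{equation}
where almost all factors of a pure tensor are $1$.

\subsection{The bilinear form}
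Give $U\otimes U$ the product $(x\otimes y)(x'\otimes y')=q^{-(y|x')}xx'\otimes yy'$. Let $\Delta\colon U\to U\otimes U$ be the homomorphism with $\Delta f_i=f_i\otimes1+1\otimes f_i$. There is a unique symmetric form on $U$ for which distinct weight spaces are orthogonal and
$$
\pair{1,1}=1,\qquad\pair{f_i,f_i}=q_i^{-1}-q_i,\qquad\pair{xy,z}=\pair{x\otimes y,\Delta z}.
$$
It is the pullback of Lusztig's non-degenerate form \cite[\S1.2]{Lu}, with $v=q^{-1}$, by the automorphism $f_i\mapsto\kappa_if_i$, where $\kappa_i=q_i^{1/2}(q_i^{-1}-q_i)$. We extend it to $\hA$ so that $\D$ and \eqref{Eq: serial} are isometries. By \cite[Corollary 6.5]{OP} and \cite[\S5]{KKOPg},
\begin{equation}\label{Eq: adj}
\pair{xf_{i,m},y}=q_i\,q^{-(f_{i,m}|y)}\pair{x,f_{i,m-1}y}\qquad(x,y\in\hA).
\end{equation}

Order the field $\kk$ by calling a function positive if it is positive for real $q^{1/2}$ slightly less than $1$. Let $K$ be the real closure of this ordered field.

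\begin{lemma}\label{Lem: positive}
The form $\pair{\ ,\ }$ is positive definite on $K\otimes_\kk\hA$.
\end{lemma}
\begin{proof}
It suffices to treat Lusztig's form on a weight space of $U$. The Gram matrix of the canonical basis has no poles for $0\le q<1$, and it is the identity at $q=0$ \cite[Theorem 14.2.3]{Lu}. By Tanisaki's theorem \cite{Ta}, the pairing stays non-degenerate when $q$ is specialized to any non-zero value that is not a root of unity. So the matrix is positive definite for $0\le q<1$, and its leading principal minors are positive in $\kk$.
\end{proof}

For a weight $\beta$, a \emph{$\beta$-derivation} of a graded algebra is a linear map $\partial$ which adds $\beta$ to weights and satisfies
$$
\partial(yz)=y\,\partial(z)+q^{(\beta|z)}\partial(y)\,z.
$$
The formula
\begin{equation}\label{Eq: partial}
\partial_i(y)=q_i\,q^{(\al_i|y)}[f_{i,-1},y]_q
\end{equation}
defines a locally nilpotent $\al_i$-derivation of $\A$ with $\partial_i(f_{j,m})=\delta_{i,j}\delta_{m,0}(q_i^{-1}-q_i)$. By \eqref{Eq: adj}, it is the adjoint on $\A$ of right multiplication by $f_i$. The non-degeneracy of the form on $U$ gives
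\begin{equation}\label{Eq: kernels}
\textstyle\bigcap_{i\in I}\ker\partial_i=\hA_{\ge1}.
\end{equation}

\subsection{Braid group actions and PBW bases}
Let $\B^+$ be the positive braid monoid, with generators $r_i$ and length function $\ell$. Let $\Seq(\bb)$ be the set of sequences $(i_1,\dots,i_l)$ with $\bb=r_{i_1}\cdots r_{i_l}$. We write $\cc\le\bb$ if $\bb\in\cc\B^+$. The automorphism $\T_i$ of $\hA$ is given by $\T_i(f_{i,m})=f_{i,m+1}$ and
$$
\T_i(f_{j,m})=\kappa_i^{c_{i,j}}\sum_{s+t=-c_{i,j}}(-q_i)^tf_{i,m}^{(s)}f_{j,m}f_{i,m}^{(t)}\qquad(j\ne i),
$$
where the superscripts denote divided powers.

\begin{definition}
Weight vectors $x_1,\dots,x_n$ satisfy the \emph{LS-formula} if
$$
[x_k,x_t]_q\in\Span_\kk\{x_{t-1}^{a_{t-1}}\cdots x_{k+1}^{a_{k+1}}\mid a_{k+1},\dots,a_{t-1}\in\N\}\qquad\text{for all }k<t.
$$
\end{definition}

\begin{theorem}[{\cite{OP} for finite types, \cite[\S\S3--5]{KKOPb} in general}]\label{Thm: known}
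The $\T_i$ satisfy the braid relations, commute with $\D$, preserve $\pair{\ ,\ }$, and act on weights by the simple reflections $s_i$. For $\bb\in\B^+$ and $\ii=(i_1,\dots,i_l)\in\Seq(\bb)$, put
$$
\hA(\bb)=\A\cap\T_\bb\hA_{<0},\qquad\F_k=\F_k^\ii=\T_{i_1}\cdots\T_{i_{k-1}}(f_{i_k}).
$$
\begin{enumerate}[\rm(i)]
\item We have $\T_\bb\A\subset\A$ and $\T_\bb\hA_{<0}\supset\hA_{<0}$. Multiplication $\T_\bb\A\otimes\hA(\bb)\to\A$ is bijective.
\item The monomials $\F(\ba)$, $\ba\in\N^l$, form a basis of $\hA(\bb)$, and $\F_1,\dots,\F_l$ satisfy the LS-formula.
\item If $\ii$ is reduced, the $\F_k$ are non-zero multiples of Lusztig's root vectors in $U$.
\end{enumerate}
\end{theorem}

Order $\Z^l$ lexicographically, comparing last coordinates first. For $0\ne y\in\hA(\bb)$, let $\ld(y)$ be the largest $\ba$ such that $\F(\ba)$ occurs in $y$. Straightening by the LS-formula shows that $\ld$ defines an algebra filtration. The associated graded algebra is the quantum affine space with relations
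\begin{equation}\label{Eq: qaffine}
X_kX_t=q^{-(\beta_k,\beta_t)}X_tX_k\quad(k<t),\qquad\beta_k=-\wt\F_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}.
\end{equation}
The same graded algebra is obtained by giving the $\F_k$ rapidly increasing positive integer degrees. So $\hA(\bb)$ is a domain of Gelfand--Kirillov dimension $\ell(\bb)$.

The orthogonality statement of the PBW theorem will be used in the following form.

\begin{lemma}\label{Lem: isometry}
We have $\ker\partial_i=\T_i\A$. For $\ii\in\Seq(\bb)$, we have
$$
\A=\T_\bb\A\boxtimes\kk[\F_l]\boxtimes\cdots\boxtimes\kk[\F_1],\qquad
\pair{\F_k^a,\F_k^c}=\delta_{a,c}\prod_{n=1}^aq_{i_k}(q_{i_k}^{-2n}-1).
$$
In particular, $\A=\T_\bb\A\boxtimes\hA(\bb)$ and $\hA(\bb\cc)=\T_\bb\hA(\cc)\boxtimes\hA(\bb)$ for $\bb,\cc\in\B^+$, and
\begin{equation}\label{Eq: cap}
\hA(\bb\cc)\cap\T_\bb\A=\T_\bb\hA(\cc).
\end{equation}
\end{lemma}
\begin{proof}
For $y\in\A$ we have $[f_{i,-1},\T_iy]_q=\T_i[f_{i,-2},y]_q=0$. So $\partial_i$ kills $\T_i\A$, and
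\begin{equation}\label{Eq: string}
\partial_i(pf_i^n)=q_i(q_i^{-2n}-1)\,pf_i^{n-1}\qquad(p\in\T_i\A,\ n\ge1).
\end{equation}
Since $\A=\bigoplus_n(\T_i\A)f_i^n$, this gives the kernel of $\partial_i$ and, by adjointness, the case $\bb=r_i$. The general case follows by iteration, as the $\T_i$ are isometries.
\end{proof}

In finite type, the next lemma also follows from \cite[Proposition 4.3]{KKOPf}.

\begin{lemma}\label{Lem: prefix}
We have $\hA(\cc)\subset\hA(\bb)$ if and only if $\cc\le\bb$. In particular, $f_j\in\hA(\bb)$ if and only if $r_j\le\bb$.
\end{lemma}
\begin{proof}
The ``if'' part is clear. Suppose that $\hA(\cc)\subset\hA(\bb)$, and use induction on $\ell(\bb)$. We may assume $\cc=r_j\cc'$, and then $\bb=r_i\bb'$ for some $i$. If $i=j$, then \eqref{Eq: cap} gives $\hA(\cc')\subset\hA(\bb')$, and the induction hypothesis applies.

It thus suffices to show that $r_j\le\bb$ when $i\ne j$. Let $m\le\infty$ be the order of $s_is_j$. For finite $n\le m$, put $\cc_n=r_ir_jr_i\cdots$ with $n$ factors. By Theorem \ref{Thm: known}(iii), $\hA(\cc_n)$ lies in the subalgebra generated by $f_i$ and $f_j$, hence in $\hA(\bb)$. The case already treated gives $\cc_n\le\bb$. So $m$ is finite, and $r_j\le\cc_m\le\bb$ by the braid relation.
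\end{proof}

\section{Adjoint operators $E_y$}\label{Sec: adjoint}

In this section, we compute how right multiplications commute with their adjoints. Here and in Section \ref{Sec: limit} we extend scalars to $K$ without changing the notation, and we write $\|y\|=\pair{y,y}^{1/2}$.

For $y\in\A$, let $\Rm_y$ be right multiplication by $y$ on $\A$. By \eqref{Eq: adj} it has an adjoint $E_y$ on $\A$. The map $y\mapsto E_y$ is an algebra homomorphism, with
\begin{equation}\label{Eq: E}
E_{f_i}=\partial_i,\qquad E_y(z)=q^{(y|y)/2-(y|z)}\,\D^{-1}(y)\,z\quad\text{for }y\in\hA_{\ge1}.
\end{equation}
Fix an orthonormal basis $\mathcal B$ of $U$ which consists of weight vectors and contains $1$. Then $\Delta w=\sum_{u\in\mathcal B}E_uw\otimes u$ for $w\in U$. Define linear maps $\Phi\colon\A\otimes\A\to\End\A$ and $\Theta\colon\A\otimes\A\to\A\otimes\A$ by
$$
\Phi(z\otimes y)=\Rm_zE_y,\qquad\Theta(z\otimes y)=\sum_{u\in\mathcal B}q^{-(E_uz|E_uy)}E_uz\otimes E_uy.
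$$
Only finitely many terms of the sum are non-zero.

\begin{lemma}\label{Lem: commutation}\
\begin{enumerate}[\rm(i)]
\item For $y,z\in\A$, we have $E_y\Rm_z=\Phi\Theta(z\otimes y)$.
\item For $z\in\A$ and $w\in U$ with $\Delta w=\sum w'\otimes w''$, we have
$$
\D^{-1}(w)\,z=\sum q^{(w|z)-(w'|w')/2}\,E_{w'}(z)\,\D^{-1}(w'').
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $y=w\in U$, the assertion reads $E_w\Rm_z=\Psi_z(\Delta w)$, where
$$
\Psi_z(a\otimes u)=q^{(a|u)-(a|z)}\Rm_{E_uz}E_a .
$$
It holds for $w=1$. The Leibniz rule gives $E_{wf_i}\Rm_z=E_w\Rm_{\partial_iz}+q^{(\al_i|z)}E_w\Rm_z\partial_i$. On the other hand,
$$
\Psi_{\partial_iz}(a\otimes u)+q^{(\al_i|z)}\Psi_z(a\otimes u)\partial_i
=\Psi_z\bigl(a\otimes uf_i+q^{(\al_i|u)}af_i\otimes u\bigr),
$$
and the argument on the right is $(a\otimes u)\Delta f_i$. So the assertion passes from $w$ to $wf_i$. For $x\in\hA_{\ge1}$, we have $E_x\Rm_z=q^{-(x|z)}\Rm_zE_x$ by \eqref{Eq: E}, and $E_u(xw)=xE_u(w)$ for $u\in U$. This extends the assertion to all $y=xw$.

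(ii) By \eqref{Eq: partial}, $f_{i,-1}z=q^{-(\al_i|z)}(zf_{i,-1}+q_i^{-1}\partial_iz)$. Multiplying the formula for $w$ on the left by $f_{i,-1}$ therefore gives the formula for $f_iw$, because
$$
\Delta(f_iw)=\sum\bigl(f_iw'\otimes w''+q^{(\al_i|w')}w'\otimes f_iw''\bigr).\qedhere
$$
\end{proof}

\section{Specialization at $q=1$}\label{Sec: limit}

In this section, we specialize $\A$ together with its form, and we determine the right factors of the limit.

\subsection{The Fock space}
Let $\cO\subset K$ be the valuation ring of elements whose absolute value is bounded by an integer, and let $\mathfrak m$ be its maximal ideal. The residue field $\mathbb F$ is real closed and archimedean, and $q^{1/2}\in1+\mathfrak m$. For a positive definite $K$-space $X$ of countable dimension, put
$$
X_\cO=\{x\in X\mid\|x\|\in\cO\},\qquad\overline X=X_\cO/\mathfrak mX_\cO.
$$
The lattice $X_\cO$ is the $\cO$-span of any orthonormal basis. Hence $\overline X$ is positive definite over $\mathbb F$, and the construction is compatible with subspaces and tensor products. If a linear map preserves the lattices and has an adjoint, then the adjoint preserves them too.

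For a positive definite $\mathbb F$-space $V$ and $v\in V$, let $\nabla_v$ be the derivation of $\Sym V$ with $\nabla_v(v')=\pair{v,v'}$ for $v'\in V$. The \emph{Fock form} on $\Sym V$ is the symmetric form for which $\|1\|=1$ and $\nabla_v$ is adjoint to multiplication by $v$. The monomials $\prod v_k^{a_k}$ in an orthonormal basis are orthogonal, with squared norm $\prod a_k!$.

\begin{proposition}\label{Prop: Fock}
The lattice $\A_\cO$ is an $\cO$-subalgebra. There is an orthogonal direct sum $V=\bigoplus_{m\ge0}\D^mV_0$ such that $\overline\A$ is $S=\Sym V$ with the Fock form, and the induced product $*$ on $S$ satisfies
\begin{equation}\label{Eq: star}
z*v=vz+\nabla_{\tau v}z,\qquad v*z=vz+\nabla_{\D v}z\qquad(v\in V,\ z\in S).
\end{equation}
Here $\tau$ is the adjoint of $\D\colon V\to V$, so it kills $V_0$ and equals $\D^{-1}$ on $\D V$.
\end{proposition}
\begin{proof}
We first show that $U_\cO$ is closed under multiplication, by induction on the height of the weight. Suppose that products of height at most $n$ preserve the lattices. By adjointness, so does $\Delta$ in these heights. Let $x,y\in U_\cO$ be weight vectors of positive heights with sum $n+1$. The formula $\|xy\|^2=\pair{x\otimes y,\Delta(x)\Delta(y)}$ involves only products and coproducts of height at most $n$. Hence $xy\in U_\cO$.

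Thus $\overline U$ is an ordinary connected graded bialgebra whose product and coproduct are adjoint for a positive definite form. We follow Zelevinsky's argument \cite{Ze}. Within the part of positive height, the space $V_0$ of primitive elements is the orthogonal complement of the decomposable elements. So $V_0$ generates $\overline U$. A commutator of primitive elements is primitive and decomposable, hence zero. For $v\in V_0$, the adjoint of multiplication by $v$ is a derivation. Therefore the surjection $\Sym V_0\to\overline U$ is an isometry for the Fock form, and so it is bijective.

Apply $\D^m$ to Lemma \ref{Lem: commutation}(ii) with $w,z\in U_\cO$. Since non-adjacent factors of \eqref{Eq: serial} $q$-commute, we see that $\A_\cO$ is stable under right multiplication by each $\D^mU_\cO$. So it is a subalgebra, and \eqref{Eq: serial} identifies $\overline\A$ with $S$. For $w,z\in\overline U$ the same formula reduces to $w*\D z=\sum\D(E_{w'}z)\,w''$. Taking $z\in V_0$, or $w\in V_0$, and shifting by powers of $\D$ gives \eqref{Eq: star}.
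\end{proof}

We keep the symbols $\Rm_y$, $E_y$ and $\Phi$ for the reduced operators. Juxtaposition in $S$ denotes the commutative product, and $\deg$ the polynomial degree. By \eqref{Eq: star}, $y*z$ and $yz$ have the same top-degree part, and
\begin{equation}\label{Eq: linear}
\Rm_v=v+\nabla_{\tau v},\qquad E_v=\nabla_v+\tau v\qquad(v\in V).
\end{equation}
For a subspace $W\subset V$, let $\cW(W)\subset\End S$ be the Weyl algebra generated by the operators $w$ and $\nabla_w$ for $w\in W$.

\begin{lemma}\label{Lem: Weyl}
If $\tau W\subset W$, then $\Sym W$ is the subalgebra of $(S,*)$ generated by $W$, and $\Phi$ maps $\Sym W\otimes\Sym W$ bijectively onto $\cW(W)$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{Eq: star}. Filter $\cW(W)$ by giving $w$ and $\nabla_w$ degree one, so that $\gr\cW(W)=\Sym(W\oplus W)$. By \eqref{Eq: linear}, $\gr\Phi$ is induced by the map $(v,w)\mapsto(v+\tau w,\,w+\tau v)$. This map is bijective because $\tau$ is locally nilpotent.
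\end{proof}

\subsection{Right factors of the Fock space}
Suppose that $\A$, or $(S,*)$, equals $P\boxtimes N$ for a subalgebra $N$ and a subspace $P\ni1$. We call an operator \emph{local} if it has the form $\mathrm{id}_P\otimes h$ with $h\in\End N$. Local operators form an algebra. For $y\in N$, the operator $\Rm_y$ is local, and hence so is its adjoint $E_y$. Thus $\Phi(N\otimes N)$ consists of local operators. In the limit, the converse holds.

\begin{proposition}\label{Prop: limit}
Let $(S,*)=P\boxtimes N$ as above, and let $t\in S\otimes S$. If $\Phi(t)$ is local, then $t\in N\otimes N$.
\end{proposition}
\begin{proof}
Choose an orthonormal basis $p_0=1,p_1,\dots$ of $P$.

\emph{Step 1: $N$ is homogeneous for $\deg$.}
Let $z\in S$ have degree $d$, and write $z=\sum_ap_a*y_a$ with $y_a\in N$. We claim that
\begin{equation}\label{Eq: degree}
\deg y_a\le d\qquad\text{for all }a.
\end{equation}
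Left $*$-multiplication by $z$ is a combination of products of at most $d$ operators $v$ and $\nabla_v$. Both $\|vy\|$ and $\|\nabla_vy\|$ are at most $(1+\deg y)^{1/2}\|v\|\|y\|$. For $y\in N$ we also have $\|z*y\|^2=\sum_a\|y_a*y\|^2$. So there is a constant $C$ with
$$
\|y_a*y\|\le\|z*y\|\le C(1+\deg y)^{d/2}\|y\|\qquad(y\in N).
$$
It follows that the $n$-th $*$-power of $y_a$ has norm at most $C_1^n(n!)^{d/2}$ for some $C_1$.

Suppose that $y_a\ne0$. Let $c\prod v_k^{m_k}$ be the lexicographically leading term of its top-degree part, in an orthonormal basis of $V$. The $n$-th $*$-power contains the term $c^n\prod v_k^{nm_k}$. Since $(nm)!\ge(n!)^m$, its norm is at least $|c|^n(n!)^{(\deg y_a)/2}$. As $\mathbb F$ is archimedean, \eqref{Eq: degree} follows.

The map $z\mapsto y_0$ is the orthogonal projection onto $N$. It is self-adjoint and does not raise degrees, so it preserves every $\Sym^dV$. Hence $N$ is homogeneous, and $V=W\oplus W^\perp$ for $W=N\cap V$.

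\emph{Step 2: $W^\perp\subset P$.}
For $w\in W$ we have $\tau w=E_w(1)\in N$. So $\tau W\subset W$, and therefore $\D W^\perp\subset W^\perp$. By Lemma \ref{Lem: Weyl}, $\Sym W\subset N$ and all elements of $\cW(W)$ are local. Let $v\in W^\perp$. By \eqref{Eq: degree}, $v=\sum p_a*y_a$ with $y_a\in\mathbb F\oplus W$. For $w\in W$ we get $0=\nabla_wv=\sum p_a*\nabla_wy_a$. So all $y_a$ are scalars, and $v\in P$.

\emph{Step 3: $N=\Sym W$.}
Let $\Lm_v=v+\nabla_{\D v}$ be left $*$-multiplication by $v\in V$, and put $v'=v-\D^2v$. For $u\in V$, the ordinary commutator $[E_u,\Lm_v]$ is the scalar $\pair{u,v'}$. The map $y\mapsto E_y$ is a homomorphism for $*$, and $\nabla_{v'}$ is a derivation for $*$ by \eqref{Eq: star}. Hence
$$
[E_y,\Lm_v]=E_{\nabla_{v'}y}\qquad(y\in S).
$$
Now let $v\in W^\perp$ and let $y\in N$ be homogeneous. Since $v\in P$ and $E_y$ is local, we have $E_y(v*y)=v*E_y(y)$. So $E_{\nabla_{v'}y}(y)=0$. Add these equations for $v,\D^2v,\dots,\D^{2n-2}v$. As $\nabla_{\D^{2n}v}\,y=0$ for large $n$, we obtain $E_{\nabla_vy}(y)=0$. Pairing with $v$ gives
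$$
0=\pair{y,v*\nabla_vy}=\pair{y,v\nabla_vy}=\|\nabla_vy\|^2,
$$
where the middle equality holds because $y$ is homogeneous. Thus $y\in\Sym W$.

\emph{Step 4.}
The operators $\nabla_w$ ($w\in W$) are local, so their joint kernel $\Sym W^\perp$ equals $P$. The operators $w$ are local too, so $p*y=py$ for $p\in P$ and $y\in N$. Our factorization is therefore the standard one, $S=\Sym W^\perp\otimes\Sym W$. A local element of $\cW(V)=\cW(W^\perp)\otimes\cW(W)$ must then lie in $\cW(W)$. The assertion follows from Lemma \ref{Lem: Weyl}, applied to $W$ and to $V$.
\end{proof}

\section{Right factors of $\hA_{\ge0}$}\label{Sec: factors}

In this section, we return to the field $\kk$ and characterize the subalgebras $\hA(\bb)$.

\begin{definition}
A subalgebra $N\subset\A$ is a \emph{right factor} if $\A=P\boxtimes N$ for some subspace $P\ni1$. We call $P$ a \emph{complement} of $N$.
\end{definition}

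\begin{proposition}\label{Prop: generator}
Let $N$ be a right factor, and let $X$ be either $\A$ or $\hA(\cc)$ for some $\cc\in\B^+$. If $N\cap X\ne\kk$, then $f_j\in N\cap X$ for some $j\in I$.
\end{proposition}
\begin{proof}
We may extend scalars to $K$. Note that $X=\A\cap X'$ for a graded subalgebra $X'\supset\hA_{<0}$ with $\D^{-1}X'\subset X'$. By \eqref{Eq: partial}, $X$ is stable under all $\partial_i$.

\emph{Step 1: $\Theta(N\otimes N)\subset N\otimes N$.}
Let $y,z\in N$. Since $\A=N\oplus N^\perp$, we can write $\Theta(z\otimes y)=t_0+t$ with $t_0\in N\otimes N$ and $t\perp N\otimes N$. By Lemma \ref{Lem: commutation}(i), the operator $\Phi(t)=E_y\Rm_z-\Phi(t_0)$ is local.

Suppose that $t\ne0$, and rescale it so that $\|t\|=1$. Reducing orthonormal bases of $P$ and $N$ gives $(S,*)=\overline P\boxtimes\overline N$, and $\Phi(\bar t)$ is local for this factorization. By Proposition \ref{Prop: limit}, $\bar t\in\overline N\otimes\overline N$. But $\bar t$ is a unit vector orthogonal to that space, a contradiction.

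\emph{Step 2: a minimal element.}
Grade the vector space $\A$ through \eqref{Eq: serial} by giving $f_{i,m}$ degree $m+1$. Each degree is finite-dimensional. Choose a basis $z_0=1,z_1,\dots$ of homogeneous weight vectors, listed by non-decreasing degree, and put $\A_n=\Span(z_0,\dots,z_n)$. Since the $\partial_i$ lower degrees, $\Theta$ preserves $\A_n\otimes\A_n$. It also preserves $X\otimes X$.

Take the least $n$ such that $Y=N\cap X\cap\A_n\ne K$. Then $Y=K\oplus Ky$ with $y\perp1$, and $\Theta$ preserves $Y\otimes Y$. For $u\in\mathcal B$, let $y_{u,\beta}$ be the component of weight $\beta$ of the orthogonal projection of $E_uy$ to $1^\perp$. Put $y_\beta=y_{1,\beta}$. Projecting $\Theta(y\otimes y)$ to $1^\perp\otimes1^\perp$, we find $a\in K$ such that
\begin{equation}\label{Eq: eigen}
q^{-(\beta,\gamma)}\sum_{u\in\mathcal B}y_{u,\beta}\otimes y_{u,\gamma}=a\,y_\beta\otimes y_\gamma\qquad\text{for all }\beta,\gamma.
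\end{equation}

\emph{Step 3: all $\partial_iy$ are scalars.}
Suppose not. Choose $\beta$ minimal in the dominance order such that $\partial_iy_\beta\notin K$ for some $i$. By minimality, $y_{u,\beta}=0$ for $u\ne1$. So \eqref{Eq: eigen} gives $a=q^{-(\beta,\gamma)}$ whenever $y_\gamma\ne0$, and in particular $a=q^{-(\beta,\beta)}$.

Now take $\gamma=\beta+\al_i$. Then $y_{u,\gamma}\ne0$ for the element $u\in\mathcal B$ of weight $-\al_i$. Apply the form to \eqref{Eq: eigen} for the pair $(\gamma,\gamma)$. Lemma \ref{Lem: positive} yields
$$
a\|y_\gamma\|^2=q^{-(\gamma,\gamma)}\sum_u\|y_{u,\gamma}\|^2>q^{-(\gamma,\gamma)}\|y_\gamma\|^2.
$$
Hence $y_\gamma\ne0$, and $(\beta,\beta)>(\gamma,\gamma)$ because $0<q<1$ in $K$. But $y_\gamma\ne0$ forces $(\beta,\gamma)=(\beta,\beta)$. So $(\beta,\al_i)=0$ and $(\gamma,\gamma)=(\beta,\beta)+2d_i$, a contradiction.

\emph{Step 4.}
By Step 3 and \eqref{Eq: kernels}, $y=\sum_ic_if_i+y'$ with $c_i\in K$ and $y'\in\hA_{\ge1}$. By \eqref{Eq: E}, $E_y(1)$ is obtained from $\D^{-1}y'$ by rescaling its weight components. The element $\D^{-1}y'=\D^{-1}y-\sum c_if_{i,-1}$ lies in $X$, and it lies in $\A_{n-1}$ by degree. Also $E_y(1)\in N$, since $E_y$ is local. By the choice of $n$, $E_y(1)$ is a scalar, namely $\pair{1,y}=0$. Hence $y'=0$.

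Now \eqref{Eq: eigen} says that $(\al_i,\al_j)$ takes a single value as $i,j$ run over $\{i\mid c_i\ne0\}$. As $(\al_i,\al_j)$ is positive only for $i=j$, this set has one element.
\end{proof}

\begin{theorem}\label{Thm: factors}
Every $\hA(\bb)$ is a right factor. Conversely, let $N$ be a right factor with complement $P$.
\begin{enumerate}[\rm(i)]
\item If $N$ has finite Gelfand--Kirillov dimension, then $N=\hA(\bb)$ for a unique $\bb\in\B^+$, and $P=\T_\bb\A$.
\item If $\g$ is of finite type, then $N=\bigcup_m\hA(\bb_m)$ for some chain $\bb_0\le\bb_1\le\cdots$ in $\B^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is in Lemma \ref{Lem: isometry}. Say that $\cc\in\B^+$ \emph{divides} $N$ if $N=\T_\cc(N_\cc)\hA(\cc)$, where $N_\cc$ is a right factor with complement $\T_\cc^{-1}P$. The identity divides $N$. We claim that
\begin{equation}\label{Eq: peel}
\text{if $\cc$ divides $N$ and $f_j\in N_\cc$, then $\cc r_j$ divides $N$.}
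\end{equation}
It suffices to treat $\cc=1$. The operators $\Rm_{f_j}$ and $\partial_j$ are then local. So the subalgebra $N'=N\cap\ker\partial_j$ satisfies $\T_j\A=\ker\partial_j=P\boxtimes N'$. By \eqref{Eq: string}, the spaces $(\T_j\A)f_j^n$ are the eigenspaces of $\Rm_{f_j}\partial_j$, and $\partial_j^n(pf_j^n)$ is a non-zero multiple of $p$ for $p\in\T_j\A$. Hence $N=\bigoplus_nN'f_j^n$, and we may take $N_{r_j}=\T_j^{-1}N'$.

(i) If $\cc$ divides $N$, then $\hA(\cc)\subset N$, so $\ell(\cc)$ is at most the Gelfand--Kirillov dimension of $N$. Take a divisor $\bb$ of maximal length. Proposition \ref{Prop: generator} with $X=\A$ and \eqref{Eq: peel} give $N_\bb=\kk$. Thus $N=\hA(\bb)$ and $\T_\bb^{-1}P=\A$. Uniqueness follows from Lemma \ref{Lem: prefix}.

(ii) Let $\bb_\circ$ be the positive lift of the longest element of the Weyl group. By \cite[Lemma 4.4]{OP}, $\T_{\bb_\circ}$ is $\D$ composed with a diagram automorphism. So $\hA(\bb_\circ^m)=\A\cap\hA_{<m}$, and these algebras exhaust $\A$.

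Put $\bb_0=1$. Inductively, let $\bb_m$ be a divisor of $N$ of maximal length subject to $\bb_{m-1}\le\bb_m\le\bb_\circ^m$, and write $\bb_\circ^m=\bb_m\cc$. Proposition \ref{Prop: generator}, Lemma \ref{Lem: prefix} and \eqref{Eq: peel} give $N_{\bb_m}\cap\hA(\cc)=\kk$. By Lemma \ref{Lem: isometry}, this means that $N\cap\hA(\bb_\circ^m)=\hA(\bb_m)$.
\end{proof}

\begin{corollary}\label{Cor: factorization}
Let $N_1,\dots,N_n$ be subalgebras of $\hA(\bb)$. Then $\hA(\bb)=N_n\boxtimes\cdots\boxtimes N_1$ if and only if there is a factorization $\bb=\bb_1\cdots\bb_n$ in $\B^+$ with
$$
N_k=\T_{\bb_1\cdots\bb_{k-1}}\hA(\bb_k)\qquad(1\le k\le n).
$$
This factorization of $\bb$ is unique.
\end{corollary}
\begin{proof}
The ``if'' part follows from Lemma \ref{Lem: isometry}. Conversely, put $P'=N_n\cdots N_2$. Then $N_1$ is a right factor with complement $(\T_\bb\A)P'$. By Theorem \ref{Thm: factors}(i), $N_1=\hA(\bb_1)$ for a unique $\bb_1$, and $(\T_\bb\A)P'=\T_{\bb_1}\A$. By Lemma \ref{Lem: prefix}, $\bb=\bb_1\bb'$ for some $\bb'\in\B^+$. Intersecting the complement with $\hA(\bb)$ and using \eqref{Eq: cap}, we get $P'=\T_{\bb_1}\hA(\bb')$. Apply $\T_{\bb_1}^{-1}$ and use induction on $n$.
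\end{proof}

\section{Skew derivations of $\hA(\bb)$}\label{Sec: derivations}

In this section, we recover the first letter of a braid from the LS-formula. Fix $\bb\in\B^+$ and $\ii=(i_1,\dots,i_l)\in\Seq(\bb)$, and put $R=\hA(\bb)$. We use the standard method of passing from a locally nilpotent derivation to its leading homogeneous part.

\begin{proposition}\label{Prop: derivation}
Let $\partial$ be a non-zero locally nilpotent $\beta$-derivation of $R$. Then $\beta=\al_j$ for some $j\in I$, and $\partial$ is a scalar multiple of $\partial_j|_R$. Moreover, $\ld(\partial y)<\ld(y)$ whenever $\partial y\ne0$.
\end{proposition}
\begin{proof}
Let $\epsilon_1,\dots,\epsilon_l$ be the unit vectors of $\Z^l$. For any non-zero $\beta$-derivation $\partial$, locally nilpotent or not, define its \emph{degree} by
$$
\be=\max\{\ld(\partial\F_k)-\epsilon_k\mid\partial\F_k\ne0\}.
$$
The Leibniz rule gives $\ld(\partial y)\le\ld(y)+\be$. So $\partial$ induces a non-zero $\beta$-derivation $\gr\partial$ of the quantum affine space \eqref{Eq: qaffine}, and $\beta=-\sum_ke_k\beta_k$. In the quantum torus we can write $\gr\partial(X^\ba)=\chi(\ba)X^\ba X^\be$ with $\chi(\ba)\in\kk$. The Leibniz rule becomes
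$$
\chi(\ba+\bc)=\chi(\bc)+q^{\lambda(\bc)}\chi(\ba),
$$
where $\lambda$ is the linear form with
$$
\lambda(\epsilon_k)=e_k(\beta_k,\beta_k)+2\sum_{t>k}e_t(\beta_k,\beta_t).
$$
If $\be\ne0$, then $\lambda\ne0$ by triangularity. Exchanging $\ba$ and $\bc$ then gives
\begin{equation}\label{Eq: chi}
\chi(\ba)=\chi_0\,(q^{\lambda(\ba)}-1)\qquad\text{for some }\chi_0\in\kk^\times.
\end{equation}

\emph{Case 1: $\be\in\N^l$.}
We show that $\gr\partial$, and hence $\partial$, is not locally nilpotent. If $\be=0$, then $\gr\partial$ is diagonal and non-zero. If $\be\ne0$, local nilpotence would give, for each $\ba\in\N^l$, an $n\ge0$ with $\lambda(\ba+n\be)=0$. Taking $\ba=\be$ yields $\lambda(\be)=0$. Then $\lambda=0$, which is false.

\emph{Case 2: $e_k<0$ for some $k$.}
For $t\ne k$ we have $\epsilon_t+\be\notin\N^l$. So $\chi(\epsilon_t)=0$, and $\lambda(\epsilon_t)=0$ by \eqref{Eq: chi}. Since $\gr\partial\ne0$, we have $\chi(\epsilon_k)\ne0$. Hence $e_k=-1$, and $e_t\ge0$ for $t\ne k$.

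The equations $\lambda(\epsilon_t)=0$ for $t>k$ give $e_t=0$ for $t>k$. Put $\gamma_t=-\sum_{s\ge t}e_s\beta_s$, so that $\gamma_k=\beta_k$. For $t<k$, the equation $\lambda(\epsilon_t)=0$ says that $\gamma_t$ is the reflection of $\gamma_{t+1}$ in the root $\beta_t$. With $j=i_k$, descending induction gives
$$
\gamma_t=s_{i_1}\cdots s_{i_{t-1}}\al_j,\qquad e_t=-c_{i_t,j}\qquad(t<k).
$$
So $\beta=\gamma_1=\al_j$. Since $e_t\ge0$ for $t<k$, the index $k$ is the first occurrence of $j$ in $\ii$. Thus $\be<0$, and $\beta$ determines $\be$. By \eqref{Eq: chi}, it also determines $\gr\partial$ up to a scalar.

Now let $\partial$ be locally nilpotent, so that Case 2 holds. We show that $\partial_j|_R\ne0$. Let $Z$ be the span of the words in the $f_{i,m}$ ($i\ne j$, $m\ge0$) and exactly one letter $f_j$. For $i\ne j$, the space $Z$ is stable under $\T_i$ and $\partial_i$. In particular, $\F_k\in Z$. Reordering such a word according to \eqref{Eq: serial} never removes the letter $f_j$, so $Z\cap\hA_{\ge1}=0$. Apply operators $\partial_i$ ($i\ne j$) to $\F_k$ as long as the result is non-zero. We reach a non-zero $z\in R\cap Z$ killed by all of them, and $\partial_jz\ne0$ by \eqref{Eq: kernels}.

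So Case 2 applies to $\partial_j|_R$ too, and $\gr\partial=c\gr\partial_j$ for a scalar $c$. If $\partial-c\,\partial_j$ were non-zero on $R$, its degree would be smaller than $\be<0$. It would then fall under Case 2 and have degree $\be$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop: Ore}
Let $x\in R$ be a non-scalar weight vector, and let $R'\subset R$ be a finitely generated graded subalgebra. Suppose that multiplication $R'\otimes\kk[x]\to R$ is bijective, and that $[x,\cdot\,]_q$ preserves $R'$ and is locally nilpotent on it. Then there are $j\in I$ and $\bb'\in\B^+$ with
$$
x\in\kk^\times f_j,\qquad\bb=r_j\bb',\qquad R'=\T_j\hA(\bb').
$$
\end{proposition}
\begin{proof}
\emph{Step 1.}
Put $\beta=-\wt x$. The algebra $R$ is the Ore extension of $R'$ with relations $xy=q^{(\beta|y)}yx+[x,y]_q$ for $y\in R'$. The rules $\partial R'=0$ and $\partial x=1$ are compatible with these relations. They define a locally nilpotent $\beta$-derivation with kernel $R'$. By Proposition \ref{Prop: derivation}, $\beta=\al_j$, and after rescaling $x$ we have
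$$
\partial_jx=\partial_jf_j,\qquad R'=R\cap\ker\partial_j.
$$
Filter $R$ by the degree in $x$. The associated graded algebra $G$ is a domain, and in $G$ we have
\begin{equation}\label{Eq: normal}
xy=q^{(\al_j|y)}q_j^{2n}\,yx\qquad\text{for $y$ of degree $n$.}
\end{equation}

\emph{Step 2: $[x,g]_q\in R'$ for $g=\T_\bb(f_i)$ and any $i\in I$.}
Put $\eta(y)=[y,g]_q$. Then
$$
\eta(yz)=y\,\eta(z)+q^{-(z|g)}\eta(y)\,z.
$$
By the LS-formula for $\bb r_i$, the element $\eta(\F_t)$ lies in the subalgebra generated by $\F_{t+1},\dots,\F_l$. So $\eta$ preserves $R$. The elements killed by a power of $\eta$ form a subalgebra, so descending induction on $t$ shows that $\eta$ is locally nilpotent on $R$.

Since $R'$ is finitely generated, there is a least $m\ge0$ such that $\eta$ raises the degree in $x$ by at most $m$. Let $\bar\eta$ be the induced operator of degree $m$ on $G$. It is locally nilpotent, and it is non-zero if $m>0$. Write $\bar\eta(x)=vx$, where $v\in G$ has degree $m$ and weight $\wt g$. Applying $\bar\eta$ to \eqref{Eq: normal} and cancelling $x$ gives
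$$
q^{(\al_j|g)}(q_j^{2m}-1)\,\bar\eta(y)=[y,v]_q\qquad(y\in G).
$$
We have $[v^n,v]_q=(1-q_i^{-2n})v^{n+1}$. So the operator $[\,\cdot\,,v]_q$ can be locally nilpotent only if $v=0$. Hence $v=0$, and then $m=0$. This says that $\eta(x)\in R'$.

\emph{Step 3: $f_j\in R$.}
Put $h=\partial_jg$. Proposition \ref{Prop: derivation}, applied to $\bb r_i$, shows that $\partial_j$ lowers $\ld$ on $\hA(\bb r_i)$. So $h\in R$. Since $\partial_jx$ is a scalar, Step 2 gives
$$
0=\partial_j[x,g]_q=xh-q^{(\al_j|g)}q_j^{-2}\,hx.
$$
If $h\ne0$ has degree $n\ge0$, then \eqref{Eq: normal} gives $xh=q^{(\al_j|g)}q_j^{2n+2}hx$ in $G$, a contradiction. So $\partial_j\T_\bb(f_i)=0$ for all $i$. The elements $\T_\bb(f_{i,p})$ with $p\ge1$ lie in $\hA_{\ge1}$. Hence $\partial_j$ kills $\T_\bb\A$.

For $y\in R$ and $z\in\T_\bb\A$ with $z\perp1$, Lemma \ref{Lem: isometry} now gives
$$
\pair{f_j,zy}=\pair{1,z\,\partial_jy}=\pair{1,z}\pair{1,\partial_jy}=0.
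$$
The space $\A$ is the orthogonal direct sum of $R$ and the span of these products $zy$. So $f_j\in R$.

\emph{Step 4.}
By Lemma \ref{Lem: prefix} we have $\bb=r_j\bb'$, and \eqref{Eq: cap} gives $R'=\T_j\hA(\bb')$. The element $u=\T_j^{-1}(x-f_j)$ lies in $\hA(\bb')$ and has weight $\al_j$. By hypothesis, the operator
$$
y\longmapsto[f_{j,-1},y]_q+[u,y]_q
$$
is locally nilpotent on $\hA(\bb')$. Its first summand lowers $\ld$, by \eqref{Eq: partial} and Proposition \ref{Prop: derivation}. If $u\ne0$, the $n$-th iterate therefore sends $u$ to an element with the same leading term as $\prod_{k=1}^n(1-q_j^{-2k})\,u^{n+1}\ne0$. Hence $u=0$, that is, $x=f_j$.
\end{proof}

\section{PBW bases: classification}\label{Sec: main}

In this section, we combine the two arguments to prove the main theorem.

\begin{theorem}\label{Thm: main}
Let $\g$ be of any symmetrizable type and let $\bb\in\B^+$. Let $x_1,\dots,x_n\in\hA(\bb)$ be elements whose monomials $x(\ba)$, $\ba\in\N^n$, form a basis of $\hA(\bb)$. The following are equivalent.
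\begin{enumerate}[\rm(a)]
\item We have $n=\ell(\bb)$, and there is $\ii\in\Seq(\bb)$ with $x_k\in\kk^\times\F_k^\ii$ for all $k$.
\item For all $\ba,\bc\in\N^n$, we have
$$
\pair{x(\ba),x(\bc)}=\prod_{k=1}^n\delta_{a_k,c_k}\pair{x_k^{a_k},x_k^{a_k}}.
$$
\item The $x_k$ are weight vectors and satisfy the LS-formula.
\end{enumerate}
The sequence $\ii$ is unique. So, up to rescaling the $x_k$, the sequences $(x_1,\dots,x_n)$ with these properties are in bijection with $\Seq(\bb)$.
\end{theorem}
\begin{proof}
By Theorem \ref{Thm: known} and Lemma \ref{Lem: isometry}, (a) implies (b) and (c). The weights of the $\F_k^\ii$ determine $i_1,i_2,\dots$ successively, so $\ii$ is unique.

Assume (b). Then $\hA(\bb)=\kk[x_n]\boxtimes\cdots\boxtimes\kk[x_1]$. Let $\bb=\bb_1\cdots\bb_n$ be the factorization given by Corollary \ref{Cor: factorization}. Each $\kk[x_k]$ has Gelfand--Kirillov dimension one, so $\bb_k=r_{i_k}$ for some $i_k\in I$. Then $\kk[x_k]=\kk[\F_k^\ii]$, and hence $x_k\in\kk^\times\F_k^\ii+\kk$. The constant term vanishes because $x_k\perp1$. This proves (a).

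Assume (c), and use induction on $n$, the case $n=0$ being clear. Straightening by the LS-formula shows that the ordered monomials in $x_2,\dots,x_n$ span a subalgebra $R'$. The element $[x_1,x_t]_q$ lies in the subalgebra generated by $x_2,\dots,x_{t-1}$. By the twisted Leibniz rule and induction on $t$, the operator $[x_1,\cdot\,]_q$ preserves $R'$ and is locally nilpotent on it. Proposition \ref{Prop: Ore} gives $x_1\in\kk^\times f_j$, $\bb=r_j\bb'$ and $R'=\T_j\hA(\bb')$. The induction hypothesis, applied to $\T_j^{-1}x_2,\dots,\T_j^{-1}x_n\in\hA(\bb')$, proves (a).
\end{proof}

For the lift of a Weyl group element, the theorem characterizes Lusztig's PBW bases.

\begin{corollary}
Let $w$ be a Weyl group element, and let $\mathcal U_q^-(w)\subset\mathcal U_q^-(\g)$ be the $\kk$-subalgebra generated by Lusztig's root vectors for $w$. Suppose that the ordered monomials in $x_1,\dots,x_n$ form a basis of $\mathcal U_q^-(w)$. If they satisfy {\rm(b)} for Lusztig's form, or if {\rm(c)} holds, then $x_1,\dots,x_n$ are scalar multiples of the root vectors of a unique reduced expression of $w$.
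\end{corollary}
\begin{proof}
Let $\bb$ be the positive lift of $w$. Then $\hA(\bb)=\mathcal U_q^-(w)$ by Theorem \ref{Thm: known}(iii), and $\Seq(\bb)$ is the set of reduced expressions of $w$. The automorphism $f_i\mapsto\kappa_if_i$ relates the two forms and rescales every weight vector. So Theorem \ref{Thm: main} applies.
\end{proof}

\begin{example}\label{Ex}\
\begin{enumerate}[(i)]
\item In type $A_2$, the braid $\bb=r_1r_2r_2r_1$ considered in \cite{OP} has only one expression. So its four root vectors form, up to scalars, the only sequence as in Theorem \ref{Thm: main} that satisfies (b) or (c).

\item In type $A_2$, let $\bb=r_1r_2$. Then $\F_1\F_2=q^{-1}\F_2\F_1$. The monomials in $(x_1,x_2)=(\F_2,\F_1)$ form an orthogonal basis, and $x_1,x_2$ commute up to a power of $q$. But (a) fails. So neither the product formula in (b) nor the specific power of $q$ in (c) can be dropped.

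\item If $\g$ is of infinite type, then $U$ is a right factor of infinite Gelfand--Kirillov dimension, with complement $\hA_{\ge1}$. Being finitely generated, it is not the union of a chain of algebras $\hA(\bb_m)$. So the hypotheses in both parts of Theorem \ref{Thm: factors} are needed.
\end{enumerate}
\end{example}

\end{document}
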